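\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{An unknottedness result for translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected, properly embedded translating soliton of the mean curvature flow in $\R^3$ with finite topology is unknotted. Up to ambient isotopy it is determined by its genus and the arrangement of its ends. Translators with one end are determined by their genus, even when it is infinite. Nothing is assumed about curvature, entropy or asymptotics.
\end{abstract}
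\maketitle

\section{Introduction}

Translators are the surfaces which move by translation under the mean curvature flow, and they are basic models for its type II singularities. Our main result describes how they can sit in $\R^3$. The terminology is explained after the statements.

\begin{thm}\label{mainthm}
A connected, properly embedded translator $M^2\subset\R^3$ of finite topology is topologically standard. Two such translators are ambiently isotopic if and only if they have the same genus and isomorphic trees of ends.
\end{thm}

When there is only one end, the same method also handles infinite genus:

\begin{thm}\label{oneend}
Two connected, properly embedded translators in $\R^3$ with one end and the same genus, finite or infinite, are ambiently isotopic.
\end{thm}

The \emph{sides} of a connected, properly embedded surface $M$ are the closures of the two components of $\R^3\setminus M$. The \emph{tree of ends} has a vertex for each end of each side and an edge for each end of $M$, which joins the two ends of the sides that contain it. If $M$ is a cone outside a ball, this is the tree dual to the circles of the link. A surface of finite genus $g$ with $k$ ends is \emph{topologically standard} if it is ambiently isotopic to a surface with the following properties:
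\begin{enumerate}
\item it meets the unit ball in an equatorial disc with $g$ small unknotted handles;
\item outside the unit ball, the restriction of $|x|$ to it has exactly $k-1$ critical points, all nondegenerate saddles;
\item it is a cone outside a larger ball.
\end{enumerate}
For $k\le2$ there is only one tree, so the genus is the only invariant. For instance, every properly embedded translating annulus is isotopic to the catenoid.
\medskip

Our isotopies are paths of diffeomorphisms of $\R^3$ and need not have compact support. Every orientation preserving diffeomorphism of $\R^3$ is isotopic to the identity, so it is enough to produce such a diffeomorphism. The topology of the complement is preserved, so no knot is lost at infinity. In particular theorem \ref{mainthm} says that the ends of $M$ are neither wild nor tangled with each other.
\medskip

Results of this kind begin with Lawson's theorem \cite{Law} on minimal surfaces in $S^3$. For minimal surfaces in $\R^3$, the analogues of theorems \ref{mainthm} and \ref{oneend} are due to Meeks and Yau \cite{MY} and to Frohman and Meeks \cite{FM1}, who later treated arbitrary topology \cite{FM2}. For self shrinkers, unknottedness was proved by Mramor and S.~Wang \cite{MW1} in the closed case, and by Mramor \cite{Mra1,Mra2} for classes of noncompact ones. Chu and Franz \cite{CF} then classified free boundary minimal surfaces and self shrinkers by their genus and a graph, which is our tree of ends. One cannot expect such a theorem for every variational problem. Hall \cite{Hall} found knotted minimal surfaces with boundary in a ball, and knotted self expanders are the subject of the recent preprint \cite{MW2}. To our knowledge the question has remained open for translators, where work on topology such as \cite{MSS,IR,KS} concerns the abstract surface rather than its embedding.
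\medskip

Translators are abundant. Besides the bowl \cite{AW} and the other complete graphs \cite{HIMW}, there are rotationally symmetric annuli \cite{CSS}, annuli in slabs \cite{HMW}, examples of high genus with three ends \cite{DPN}, and periodic examples of infinite genus \cite{Ng}. Their ends behave in quite different ways. We therefore cannot rely on anything like the conical ends of shrinkers or the parallel ends of minimal surfaces.
\medskip

The idea we take from \cite{Mra1,Mra2} is to push the surface monotonically into one of its sides $\Omega$ and ask where it stops. A covering space argument shows that the moving surface can never get past a path which is essential relative to $M$. For shrinkers it clears out, because there is no stable shrinker for it to stop at, and so $\pi_1(M)\to\pi_1(\Omega)$ is onto. For translators it need not clear out, since every graphical translator is stable. Our observation is that this does no harm. Complete stable translators are topological planes \cite{IR,KS}, and any path can be rerouted around a \emph{properly embedded} plane.

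The difficulty is thus to make the limit proper, with no control on $M$ at infinity. We replace the flow by a minimization in a covering space of $\Omega$, in the tradition of \cite{MY,FM1}. An exchange argument in the spirit of \cite{FHS} makes the region swept out project injectively, and this gives local area bounds in $\R^3$. The outcome, proposition \ref{onto}, holds for translators of any topology. In section 3 we combine it with the maximum principle and Waldhausen's theorem to prove theorem \ref{mainthm}. In section 4 we repeat the argument outside a large ball to prove theorem \ref{oneend}. We do not decide which trees are realized, and we do not classify translators of infinite topology with more than one end.

\section{Preliminaries}

A surface $\Sigma\subset\R^3$ is a \emph{translator} if its mean curvature vector satisfies $\vec H=e_3^\perp$, so that $\Sigma+te_3$ is a mean curvature flow. As Ilmanen \cite{Ilm} observed, this says that $\Sigma$ is minimal in the metric $e^{x_3}\delta_{ij}$. We call area and perimeter in this metric \emph{weighted}, and write $d\mu=e^{x_3}dA$. The operator $\cL=\Delta+\langle e_3,\nabla\,\cdot\,\rangle$ on $\Sigma$ is symmetric with respect to $\mu$, and
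\begin{equation}\label{drift}
\cL F=\operatorname{tr}_\Sigma D^2F+\partial_3F
\end{equation}
for every smooth function $F$ on $\R^3$. Put
\[
h=x_1^2+x_2^2+\sqrt{1+x_3^2},\qquad D_t=\{h\le t\}\quad(t>1).
\]
The $D_t$ are smooth convex balls which exhaust $\R^3$. The trace of $D^2(x_1^2+x_2^2)$ over any plane is at least $2$, so \eqref{drift} gives $\cL h\ge1$. Hence $h$ has no interior local maximum on a translator. In particular there are no closed translators, and if $M$ is a properly embedded translator without boundary, then every component of $M\setminus D_t$ is unbounded. By an \emph{annular end} we mean a properly embedded copy of $S^1\times[0,\infty)$.

\begin{lem}\label{balls}
Let $\Sigma$ be a properly embedded translator of finite topology with compact, possibly empty, boundary. Every compact set lies in the interior of a smooth ball $B$ such that $\partial B$ is transverse to $\Sigma$ and $\Sigma\setminus\inte B$ is a disjoint union of annular ends, one for each end of $\Sigma$.

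If $M$ is a connected, properly embedded translator with one end and no boundary which is disjoint from $\Sigma$, we may also arrange that $M\setminus B$ is connected.
\end{lem}

\begin{proof}
Write $\Sigma$ as the union of a compact core and disjoint annular ends. Choose $t$ so that $\inte D_t$ contains the core and the given compact set. Let $T>t$ be a regular value of $h$ on $\Sigma$, and on $M$ if it is given.

Let $E$ be one of the ends, and consider the circles of $E\cap\partial D_T$. If one of them bounds a disc in $E$, then $h<T$ inside that disc by the maximum principle. If one is essential in $E$, then $h<T$ between it and $\partial E$, so there is no second essential circle. There is at least one, since $h\to\infty$ along $E$. Thus $\Sigma\cap D_T$ consists of finitely many discs and a surface $\Sigma_T$, which is the core with a collar added along each end.

The surfaces $\Sigma_T$ exhaust $\Sigma$, and $\Sigma\cap D_t$ is compact. So for large $T$ the discs miss $D_t$. Cut $D_T$ along them and keep the piece containing $D_t$, which also contains $\Sigma_T$. Remove thin neighborhoods of the discs and round the corners. By Alexander's theorem the result is a ball $B$, and $\Sigma\cap B=\Sigma_T$.

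For the last claim, $M\setminus D_T$ is connected, because its components are unbounded and $M$ has one end. Since $M$ misses the discs, each component of $M\cap D_T$ either lies in $B$ or misses $B$. In the second case it adjoins $M\setminus D_T$ along its boundary.
\end{proof}

A two-sided translator is \emph{stable} if
\begin{equation}\label{stab}
\int_\Sigma|A|^2\varphi^2\,d\mu\le\int_\Sigma|\nabla\varphi|^2\,d\mu
\end{equation}
for all $\varphi$ with compact support in its interior. This is stability in the metric $e^{x_3}\delta_{ij}$, so Schoen's interior curvature estimate \cite{Sch} applies. As in \cite{FCS}, a stable translator carries a positive solution of $\cL v+|A|^2v=0$. We will use the following result. The statement about ends is due to Impera and Rimoldi, and the one about genus to Kunikawa and Saito.

\begin{thm}[\cite{IR,KS}]\label{planes}
A complete, connected, two-sided stable translator in $\R^3$ has one end and genus zero. It is therefore diffeomorphic to $\R^2$.
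\end{thm}

For theorem \ref{oneend} we also need a version with boundary. The proof uses weighted harmonic forms, as those papers do.

\begin{lem}\label{finite}
Let $\Sigma$ be a connected, properly embedded surface with compact nonempty boundary, contained in the interior of a stable translator. Then $\Sigma$ has finite topology.
\end{lem}

\begin{proof}
We first show that an unbounded connected subdomain $E\subset\Sigma$ with compact boundary has $\mu(E)=\infty$. By Simon's monotonicity inequality \cite{Sim},
\begin{equation}\label{mono}
1\le C\Big(R^{-2}|E\cap B_R(x)|+\int_{E\cap B_R(x)}H^2\,dA\Big)
\end{equation}
whenever $x\in E$ and $B_R(x)$ misses $\partial E$. Suppose $\mu(E)<\infty$. Since $|H|\le1$, taking $R=1$ shows that $x_3\to-\infty$ along $E$. Fix a regular height $z_0$ below $\partial E$, and let $\phi(z)=\int_{E\cap\{x_3=z\}}|\nabla x_3|$. We have $\Delta x_3=H^2$, so for regular $z<z_0$,
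\[
\phi(z_0)-\phi(z)=\int_{E\cap\{z<x_3<z_0\}}H^2\,dA.
\]
Thus $\phi(z)\le\phi(z_0)$, and $H^2$ is integrable on $E$. As $|\nabla x_3|^2+H^2=1$, the coarea formula bounds the area of $E\cap\{z<x_3<z_0\}$ by $\phi(z_0)(z_0-z+1)$. If we take $x\in E$ at height $z_0-2R$, the right side of \eqref{mono} tends to zero as $R\to\infty$, a contradiction.

Next, integrating $\cL x_3=1$ against $u^2$ gives $\int u^2d\mu\le4\int|\nabla u|^2d\mu$ for $u\in W^{1,2}_0(\mu)$. So, given a closed $1$-form $\omega$ with compact support in $\inte\Sigma$, we can minimize $\int|\omega-du|^2d\mu$ over such $u$. The form $\eta=\omega-du$ belongs to the space $\mathcal H$ of closed $1$-forms in $L^2(\mu)$ which are $\mu$-coclosed and pull back to zero on $\partial\Sigma$. If $\eta=0$, then $u$ is locally constant off the support of $\omega$. It vanishes near $\partial\Sigma$, and near infinity by the first paragraph. Hence $\dim H^1_c(\inte\Sigma)\le\dim\mathcal H$. By Poincar\'e duality it is enough to show that $\mathcal H$ is finite dimensional.

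On a translator $\operatorname{Ric}-\nabla^2x_3=-A^2$. The weighted Bochner formula and Kato's inequality then give $\cL|\eta|+|A|^2|\eta|\ge0$ weakly, for $\eta\in\mathcal H$. With $v$ as above, $w=|\eta|/v$ satisfies $\operatorname{div}(v^2e^{x_3}\nabla w)\ge0$. Fix a compact neighborhood $Z$ of $\partial\Sigma$ and let $m=\max_Zw$. Testing with $\varphi^2(w-m)_+$ yields
\[
\int\varphi^2v^2|\nabla(w-m)_+|^2\,d\mu\le4\int|\nabla\varphi|^2|\eta|^2\,d\mu.
\]
The right side tends to zero for the usual cutoffs $\varphi\uparrow1$. So $(w-m)_+=0$, that is, $|\eta|\le mv$ on all of $\Sigma$. Therefore $m$ is a norm on $\mathcal H$, and its unit ball is locally uniformly bounded. Locally $\eta=d\psi$ with $\cL\psi=0$ and with $\psi$ constant along $\partial\Sigma$. Elliptic estimates now show that the unit ball is precompact, so $\dim\mathcal H<\infty$.
\end{proof}

We finish with the topological tools. By van Kampen's theorem, \emph{both sides of a properly embedded plane in $\R^3$ are simply connected}. Next is the standard form of the $\pi_1$ surjectivity criterion.

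\begin{lem}\label{body}
Let $Z$ be a compact, orientable, irreducible $3$-manifold with connected boundary. Let $N\subset\partial Z$ be a compact connected surface such that $\pi_1(N)\to\pi_1(Z)$ is onto.
\begin{enumerate}
\item If $N=\partial Z$, then $Z$ is a handlebody.
\item If $N\ne\partial Z$, let $R$ be the closure of $\partial Z\setminus N$. Then $Z$ is obtained from $R\times[0,1]$, with $R=R\times\{0\}$, by attaching $1$-handles to $R\times\{1\}$.
\item If $N\ne\partial Z$ and the map is also injective, then $Z=N\times[0,1]$ with $N=N\times\{0\}$.
\end{enumerate}
\end{lem}

Item (3) is Stallings' product theorem \cite[Theorem 10.2]{Hem}. The others follow by cutting along discs given by the loop theorem, which preserves the hypothesis by van Kampen's theorem. Finally we have:

\begin{thm}[Waldhausen \cite{Wal}]\label{wald}
A closed surface in $S^3$ which bounds a handlebody on both sides is isotopic to the standard surface of its genus.
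\end{thm}

\section{Proof of theorem \ref{mainthm}}

From now on $M$ is a connected, properly embedded translator without boundary, and $\Omega$ is either of its sides. The proof has three parts. We show that $\pi_1(M)\to\pi_1(\Omega)$ is onto, deduce that $M$ is a product near infinity, and then identify the compact part.

\subsection{Pushing $M$ to one side}

Here $M$ may have any topology. With section 4 in mind, we allow a ball to be removed. Let $U$ be either $\R^3$ or $\R^3\setminus D_t$, and assume that $M\cap U$ is connected. Put $Y=\Omega\cap U$, a connected manifold with boundary $\partial Y=M\cap U$. A path in $Y$ with endpoints on $\partial Y$ is \emph{essential} if it is not homotopic in $Y$, with fixed endpoints, to a path in $\partial Y$.

\begin{prop}\label{sweep}
There is a stable translator $L\subset Y$, properly embedded in $U$ and possibly empty or disconnected, which meets every essential path in $Y$.
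\end{prop}

\begin{proof}
Let $C\subset U\setminus Y$ be an open outer collar of $\partial Y$. Let $p$ be the covering of $Y\cup C$ associated with the image of $\pi_1(\partial Y)$, and let $\hat Y=p^{-1}(Y)$. One component $\hat M$ of $\partial\hat Y$ is mapped homeomorphically onto $\partial Y$. Let $\hat C$ be the lift of $C$ adjacent to it. If an essential path is lifted so as to start on $\hat M$, then it ends on a different component of $\partial\hat Y$.

For large $s$, consider the sets $W$ of locally finite perimeter in the cover which satisfy
\begin{equation}\label{class}
\hat C\subset W\subset\hat C\cup p^{-1}(Y\cap D_s).
\end{equation}
Minimize their weighted perimeter in $p^{-1}(\inte D_{s+1})$. This perimeter is finite for $W=\hat C$, so a minimizer exists by local compactness in $BV$ and lower semicontinuity. The minimizer is the region swept out by $M$.
\medskip

\emph{Step 1: we may assume that $p$ is injective on $W$.} Let $W'$ be the set of points of $W$ whose fiber contains no other point of $W$. It satisfies \eqref{class}, because $W\cap p^{-1}(C)=\hat C$. We claim that its perimeter is no larger than that of $W$.

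Over an evenly covered ball, the sheets of $W$ give subsets $A_1,A_2,\dots$ of the ball. For $i\le n$ let $A_i^n=A_i\setminus\bigcup_{j\le n,\,j\ne i}A_j$. Partition the ball according to the set $S\subset\{1,\dots,n\}$ of indices $i$ for which a point lies in $A_i$. By the structure theorem for such partitions \cite[Theorem 4.17]{AFP}, the measures $\sum_{i\le n}|D\chi_{A_i}|$ and $\sum_{i\le n}|D\chi_{A_i^n}|$ are sums of the area measures of the interfaces. The interface between $S$ and $S'$ has weight $\#(S\triangle S')$ in the first sum. In the second it has weight $\#(\sigma S\triangle\sigma S')$, where $\sigma S=S$ if $S$ is a singleton and $\sigma S=\emptyset$ otherwise.

For $S\ne S'$, the second weight is $2$, $1$ or $0$ according as two, one or none of $S,S'$ are singletons. So it never exceeds the first. Letting $n\to\infty$ and using lower semicontinuity, we get $p_*|D\chi_{W'}|\le p_*|D\chi_W|$. Thus $W'$ is also a minimizer, and we replace $W$ by it.
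\medskip

\emph{Step 2: regularity and stability.} We claim that $W$ minimizes weighted perimeter, with no constraint, in a small neighborhood of each point over $\inte D_s$. This is clear except at points of $\partial\hat Y$. Near such a point the translates of $M$ in a transverse direction form a foliation by translators. This foliation calibrates $\partial\hat Y$ in a small ball. Let $P$ denote weighted perimeter in that ball, and let $F$ differ from $W$ only in a compact subset of it. If the point is on $\hat M$, then
\[
P(F\cup\hat C)+P(F\cap\hat C)\le P(F)+P(\hat C)\le P(F)+P(F\cap\hat C).
\]
The set $F\cup\hat C$ satisfies \eqref{class}, so $P(W)\le P(F\cup\hat C)\le P(F)$. At the other points of $\partial\hat Y$ the same argument works with $F\cap\hat Y$ in place of $F\cup\hat C$.

By the regularity theory for minimizing boundaries, $\hat\Sigma=\partial W\cap p^{-1}(\inte D_s)$ is a smooth, two-sided, weighted minimal surface, contained in $\hat Y$. By the strong maximum principle, each of its components either misses $\partial\hat Y$ or lies in it. In the first case all small compactly supported variations respect \eqref{class}. In the second case those pointing into $\hat Y$ do, which is enough because \eqref{stab} need only be checked for $\varphi\ge0$. So $\hat\Sigma$ is stable.
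\medskip

\emph{Step 3: estimates.} For almost every $r<s$, compare $W$ with $\hat C\cup(W\setminus p^{-1}(D_r))$. Since $p$ is injective on $W$, we obtain
\begin{equation}\label{area}
\mu\big(\hat\Sigma\cap p^{-1}(D_r)\big)\le\mu(M\cap D_r)+\mu(\partial D_r).
\end{equation}
The right side does not depend on $s$. Schoen's estimate bounds the curvature of $\hat\Sigma$ over each compact subset of $U$, also independently of $s$ once $s$ is large. Hence near each point of $U\cap\inte D_s$ the image $\Sigma_s=p(\hat\Sigma)$ is a finite union of graphs.

The sides of these graphs occupied by $W$ have disjoint projections. So two graphs which meet must be tangent and lie on one side of each other, and then they coincide. Thus $\Sigma_s$ is a properly embedded translator in $U\cap\inte D_s$. It is two-sided, because that set is simply connected. It is stable, because it is finitely covered by $\hat\Sigma$.
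\medskip

\emph{Step 4: the limit.} By \eqref{area} and the curvature bounds, a sequence $\Sigma_{s_j}$ with $s_j\to\infty$ converges smoothly, with locally finite multiplicity, to a translator $L\subset Y$ which is properly embedded in $U$. Again $L$ is two-sided. Over a compact connected subdomain of $L$ the sheets of $\Sigma_{s_j}$ are ordered by height, so each is a graph and \eqref{stab} passes to the limit.

Let $\alpha$ be an essential path, and take $s$ so large that $\alpha\subset\inte D_s$. The lift of $\alpha$ starts on the boundary of $\hat C\subset W$. It ends on the boundary of another lift of $C$, which is disjoint from $W$. So the lift meets $\partial W$, and $\alpha$ meets $\Sigma_s$. As $\alpha$ is compact, it meets $L$.
\end{proof}

The next statement takes the place of the clearing out lemma of \cite{Mra1,Mra2}.

\begin{prop}\label{onto}
The map $\pi_1(M)\to\pi_1(\Omega)$ is onto.
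\end{prop}

\begin{proof}
Apply proposition \ref{sweep} with $U=\R^3$. By theorem \ref{planes}, the components of $L$ are properly embedded planes. If one of them meets $M$, it equals $M$ by the strong maximum principle. Then $\Omega$ is simply connected and we are done. So assume that $L\cap M=\emptyset$.

Let $\alpha$ be a path in $\Omega$ with endpoints on $M$, made transverse to $L$. It meets $L$ finitely many times. Suppose that it meets a component $\Pi$. Since $M$ is connected, one side $\Omega_\Pi$ of $\Pi$ misses $M$. This side lies in $\Omega$ and is simply connected. Some subpath of $\alpha$ lies in $\Omega_\Pi$ and has both endpoints on $\Pi$. Homotope it into $\Pi$ and then push it slightly out of $\Omega_\Pi$. The push creates no new intersections, because $L$ is properly embedded. So the number of intersections with $L$ has dropped.

After finitely many steps $\alpha$ misses $L$, and hence it is not essential. Applying this to loops based on $M$ proves the proposition.
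\end{proof}

\subsection{The ends of $M$}

For the rest of this section $M$ has finite topology, with genus $g$ and $k$ ends. Call a compact, connected, properly embedded surface $N$ with nonempty boundary in a ball \emph{$\pi_1$ surjective} if $\pi_1(N)$ maps onto the fundamental groups of both of its sides. These sides have connected boundary. They are also irreducible, since a sphere disjoint from $N$ bounds a ball disjoint from $N$.

\begin{lem}\label{ends}
After an orientation preserving diffeomorphism of $\R^3$, $M$ is a cone outside the unit ball and meets the unit ball in a $\pi_1$ surjective surface.
\end{lem}

\begin{proof}
Lemma \ref{balls} gives an exhaustion by balls $B_j\subset\inte B_{j+1}$ such that $M\setminus\inte B_j$ consists of $k$ annular ends. Then $M_j=M\cap B_j$ is connected, and its inclusion in $M$ is a homotopy equivalence. The $k$ circles of $\partial M_j$ cut $\partial B_j$ into $k+1$ planar regions $R_a$. Each annular end separates $\R^3\setminus\inte B_j$, so the ends cut this set into $k+1$ pieces $O_a$ with $O_a\cap\partial B_j=R_a$. Let $\Omega_j=\Omega\cap B_j$.

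We claim that each region $R_a\subset\Omega$ is incompressible in $\Omega_j$ and in $O_a$. Let $\gamma\subset\inte R_a$ be a simple closed curve which bounds no disc in $R_a$. Then both discs which it bounds in $\partial B_j$ contain circles of $\partial M_j$. A disc in $\Omega_j$ with boundary $\gamma$ would therefore disconnect $M_j$. A disc in $O_a$ with boundary $\gamma$ would cut off a bounded part of $\R^3\setminus\inte B_j$ containing an entire end of $M$. Both are impossible, which proves the claim.

By the loop theorem and van Kampen's theorem, $\pi_1(\Omega)$ is obtained from $\pi_1(\Omega_j)$ by amalgamating the groups $\pi_1(O_a)$, for $R_a\subset\Omega$, along the subgroups $\pi_1(R_a)$. All of these groups inject. The image of $\pi_1(M)=\pi_1(M_j)$ lies in $\pi_1(\Omega_j)$, and by proposition \ref{onto} it is the whole amalgam. The normal form theorem for amalgams now gives two conclusions:
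\[
\pi_1(M_j)\to\pi_1(\Omega_j)\ \text{ is onto},\qquad \pi_1(R_a)\to\pi_1(O_a)\ \text{ is an isomorphism}.
\]
Both hold for either choice of $\Omega$. In particular $M_1$ is $\pi_1$ surjective in $B_1$.

The surface $M$ meets the shell $B_{j+1}\setminus\inte B_j$ in $k$ annuli which join its two boundary spheres. They cut the shell into the pieces $Z_a=O_a\cap B_{j+1}$, each of which meets $\partial B_{j+1}$ in a single region. That region is incompressible on both sides, by the claim for $j+1$. So $\pi_1(Z_a)$ injects into $\pi_1(O_a)$, and $\pi_1(R_a)\to\pi_1(Z_a)$ is an isomorphism. A sphere in $\inte Z_a$ bounds a ball in $\R^3$ which misses $M$, and hence lies in $Z_a$. Thus $Z_a$ is irreducible, and $Z_a=R_a\times[0,1]$ by lemma \ref{body}(3).

The annuli of $M$ are collars of $\partial R_a$ in $\partial Z_a$. We may therefore adjust these product structures so that the annuli are $\partial R_a\times[0,1]$, and so that neighboring structures agree on them. The shell is then $\partial B_j\times[0,1]$, and $M$ meets it in $\partial M_j\times[0,1]$. Stacking the shells identifies $(\R^3\setminus\inte B_1,M\setminus\inte B_1)$ with $(\partial B_1,\partial M_1)\times[0,\infty)$. The lemma follows.
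\end{proof}

\subsection{The compact part of $M$}

What is left is a statement about surfaces in a ball. It is in essence the topological part of the theorem of Chu and Franz \cite{CF}. We include a proof of the form that we need.

\begin{lem}\label{ball}
Let $N_1,N_2$ be $\pi_1$ surjective surfaces in a ball $B$, with the same genus and the same boundary. Then a diffeomorphism of $B$ which is the identity on $\partial B$ takes $N_1$ to $N_2$.
\end{lem}

\begin{proof}
We induct on the number $k$ of boundary circles. Suppose that $k=1$. By lemma \ref{body}(1) the sides of $N_i$ are handlebodies. Write $S^3=B\cup B'$, and close up both surfaces with the same disc in $B'$. By theorem \ref{wald}, an orientation preserving diffeomorphism of $S^3$ takes the first closed surface to the second. Since the standard surface has a symmetry exchanging its sides, we may assume that the two halves of $B'$ stay on their respective sides. The ball $B'$ is a regular neighborhood of a point on either closed surface. By the uniqueness of such neighborhoods for pairs, we can make the diffeomorphism the identity on $B'$.

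Now let $k\ge2$. Choose a boundary circle $c$ which bounds a disc $R_0\subset\partial B$ containing no other circle. Let $R_1$ be the region on the other side of $c$. Choose an embedded arc $a\subset R_1$ from $c$ to another boundary circle. Let $N$ be either surface, and let $Z_0\supset R_0$ and $Z_1\supset R_1$ be its sides. Apply lemma \ref{body}(2) to $Z_1$, moving the feet of the handles off $a\times\{1\}$. Then $\Delta=a\times[0,1]$ is an embedded disc in $Z_1$ bounded by $a$ and an arc $b\subset N$.

A regular neighborhood of $\partial B\cup\Delta$ is a collar of $\partial B$. The surface $N$ meets it in $k-2$ vertical annuli and a pair of pants with a single saddle. This configuration depends only on $\partial N$ and $a$. So, after isotopies fixing $\partial B$, we may assume that the collar and the surface inside it are the same for $N_1$ and $N_2$. Let $B^-$ be the complementary ball. Then $N^-=N\cap B^-$ is $N$ cut along $b$. It is connected, has the same genus as $N$, and has $k-1$ boundary circles.

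It remains to check that $N^-$ is $\pi_1$ surjective in $B^-$. The circle $c$ crosses $b$ and $\Delta$ exactly once, so
\[
\pi_1(N)=\pi_1(N^-)*\langle c\rangle,\qquad \pi_1(Z_1)=\pi_1(Z_1\cap B^-)*\langle c\rangle.
\]
Setting $c=1$ shows that $\pi_1(N^-)$ maps onto $\pi_1(Z_1\cap B^-)$. On the other side, the inclusion $Z_0\cap B^-\subset Z_0$ is a homotopy equivalence, and $c$ bounds the disc $R_0$ in $Z_0$. So $\pi_1(N^-)$ maps onto $\pi_1(Z_0\cap B^-)$ as well. We conclude by applying the inductive hypothesis in $B^-$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
By lemma \ref{ends} we may assume that $M$ is a cone outside a ball, and $\pi_1$ surjective inside it. The proof of lemma \ref{ball} peels off $k-1$ collars, each containing one saddle, and leaves a disc with $g$ unknotted handles. So $M$ is topologically standard.

The genus and the tree of ends are invariant under ambient isotopy. Conversely, suppose that they agree for two translators, both normalized by lemma \ref{ends}. Their links have isomorphic dual trees. Any bijection between the boundary circles of two connected planar surfaces is induced by an orientation preserving diffeomorphism. Working one region at a time, we thus find an orientation preserving diffeomorphism of $S^2$ which takes one link to the other. Extend it radially outside the ball, and inside by means of an isotopy to the identity. The two surfaces now agree outside the ball, and lemma \ref{ball} finishes the proof.
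\end{proof}

\section{Proof of theorem \ref{oneend}}

By theorem \ref{mainthm} we may assume that $M$ has infinite genus. A noncompact \emph{handlebody} is a manifold homeomorphic to a closed regular neighborhood of a properly embedded graph in $\R^3$. We will apply the following counterpart of Waldhausen's theorem.

\begin{thm}[Frohman--Meeks \cite{FM1}]\label{FM}
Two properly embedded surfaces in $\R^3$ with one end and the same genus, each of which bounds a handlebody on both sides, are ambiently isotopic.
\end{thm}

To show that $\Omega$ is a handlebody, we need proposition \ref{onto} at infinity. Fix $t$ so that $D_t$ meets $M$, and let $Y=\Omega\setminus D_t$. Its boundary $M\setminus D_t$ is connected, since $M$ has one end.

\begin{lem}\label{far}
There is a ball $B\supset D_t$ such that no path in $\Omega\setminus B$ with endpoints on $M$ is essential in $Y$.
\end{lem}

\begin{proof}
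Let $L$ be given by proposition \ref{sweep}, and let $t'>t$ be a regular value of $h$ on $L$. Let $\Sigma$ be the union of the components of $L\setminus\inte D_{t'}$ which have boundary. There are finitely many of these, and they have finite topology by lemma \ref{finite}. The remaining components are planes by theorem \ref{planes}. If $L$ met $M$, it would contain $M\setminus D_t$, and then $M$ would have finite genus. So $L\cap M=\emptyset$.

By lemma \ref{balls} there is a ball $B\supset D_{t'}$ such that $\Sigma\setminus\inte B$ consists of annular ends and $M\setminus B$ is connected. Each such end $E$ cuts $\R^3\setminus\inte B$ into two pieces. Each piece is bounded in $\R^3$ by a plane, made of $E$ and a disc in $\partial B$, and so is simply connected. One of the pieces misses $M$ and hence lies in $Y$.

Let $\alpha\subset\Omega\setminus B$ have its endpoints on $M$. As in the proof of proposition \ref{onto}, we can reroute $\alpha$ around these pieces, staying outside $B$, until it misses $\Sigma$. Now consider a plane $\Pi$ among the remaining components. The side of $\Pi$ which misses $M$ also misses $D_t$, because $M\cup D_t$ is connected and disjoint from $\Pi$. So this side lies in $Y$, and we can reroute $\alpha$ around it too. No step creates new intersections with $L$. In the end $\alpha$ misses $L$, so it is not essential.
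\end{proof}

\begin{lem}\label{discs}
The set $\Omega\cap D_t$ lies in a compact domain of $\Omega$ whose frontier is a finite union of disjoint, properly embedded discs in $Y$.
\end{lem}

\begin{proof}
Consider the compact domains of $\Omega$ which contain $\Omega\cap D_t$ and whose frontier $F$ is a properly embedded surface in $Y$ with the following properties:
\begin{enumerate}
\item each component of $F$ is planar and has nonempty boundary;
\item no path in $F$ with endpoints on $\partial F$ is essential in $Y$.
\end{enumerate}
By lemma \ref{far}, $\Omega\cap D_T$ is such a domain for large regular $T$. Choose one which minimizes $\sum_i(b_i-1)^2$, where the $b_i$ are the numbers of boundary circles of the components of $F$.

Suppose that some $b_i\ge2$. By (2), an arc in $F$ joining two different boundary circles is homotopic into $\partial Y$. Then $F$ admits a compression in $Y$, or a boundary compression along an arc which is not parallel into $\partial F$. This is the relative form of the loop theorem (see \cite{Joh}). It also follows by doubling along $\partial Y$: the double of the arc is a nontrivial loop in the double of $F$ which is null homotopic in the double of $Y$, and one applies the equivariant loop theorem \cite{MY2,Ed} to the reflection.

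Perform this surgery, adding a thickened disc in $Y$ to the domain or removing one from it. Property (1) persists. Any path in the new frontier with endpoints on its boundary can be slid into the old frontier, with its endpoints moving along $\partial Y$ to the old boundary. So (2) persists as well. A compression replaces $b_i$ by $b',b''\ge1$ with $b'+b''=b_i$. A boundary compression replaces it either by $b_i-1$, or by $b',b''\ge2$ with $b'+b''=b_i+1$. In each case the sum decreases, a contradiction. So every component of $F$ is a disc.
\end{proof}

\begin{proof}[Proof of theorem \ref{oneend}]
Applying lemma \ref{discs} for a rapidly increasing sequence of values of $t$, we obtain a locally finite family of disjoint discs which cuts $\Omega$ into compact pieces. Let $Z$ be one of the pieces. The union of $M$ and the discs is connected, contains $\partial Z$ and misses $\inte Z$. Distinct components of $\partial Z$ would lie in distinct components of $\R^3\setminus\inte Z$, so $\partial Z$ is connected. In particular $Z$ is irreducible.

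Choose a disc in $\partial Z$ which contains all of the cutting discs adjacent to $Z$. By Tietze's theorem there is a retraction $\Omega\to Z$ which sends $\Omega\setminus Z$ into that disc, and hence sends $M$ into $\partial Z$. Together with proposition \ref{onto}, this shows that $\pi_1(\partial Z)\to\pi_1(Z)$ is onto. By lemma \ref{body}(1), $Z$ is a handlebody.

Thus $\Omega$ is a locally finite union of compact handlebodies glued along discs, and so it is a handlebody. This holds for both sides of $M$, and theorem \ref{FM} completes the proof.
\end{proof}

\end{document}
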